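\documentclass[12pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}
\usepackage[top=35truemm, bottom=35truemm, left=30truemm, right=30truemm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sums of two Piatetski-Shapiro numbers]{A short proof of the asymptotic formula \\ for sums of two Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshida found the asymptotic number of solutions of $\lfloor n_1^{\alpha_1}\rfloor+\lfloor n_2^{\alpha_2}\rfloor=N$ for $\alpha_1,\alpha_2\in(1,2)$ with $1/\alpha_1+1/\alpha_2>5/3$.
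We give a short, self-contained proof of this formula, based on Weyl's method and the second derivative test.
A brief supplement shows that $5/3$ can be replaced by $3/2$.
\end{abstract}

\maketitle

\section{Introduction}

For a non-integral $\alpha>1$, the integers $\lfloor n^\alpha\rfloor$ with $n\in\mathbb{N}=\{1,2,\ldots\}$ form a \textit{Piatetski-Shapiro sequence}.
Waring's problem for these sequences goes back to Segal, and the number of representations is known asymptotically when there are many summands \cite{AZ}.
With two summands, the quantity to be studied is
\[
\cR_{\alpha_1,\alpha_2}(N)=\#\{(n_1,n_2)\in\mathbb{N}^2:\lfloor n_1^{\alpha_1}\rfloor+\lfloor n_2^{\alpha_2}\rfloor=N\}.
\]
Its positivity for large $N$ and $\alpha_1=\alpha_2=\alpha$ was established by Deshouillers \cite{Des} for $1<\alpha<4/3$, by Gritsenko \cite{Gri} for $1<\alpha<55/41$, and by Konyagin \cite{Kon} for $1<\alpha<3/2$.
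Yoshida \cite[Theorem~1.1]{Y1} proved that
\begin{equation}\label{eq:main}
	\lim_{N\to\infty}\frac{\cR_{\alpha_1,\alpha_2}(N)}{N^{1/\alpha_1+1/\alpha_2-1}}
	=\frac{B(1/\alpha_1,1/\alpha_2)}{\alpha_1\alpha_2}
	=\frac{\Gamma(1+1/\alpha_1)\Gamma(1+1/\alpha_2)}{\Gamma(1/\alpha_1+1/\alpha_2)}
\end{equation}
whenever $\alpha_1,\alpha_2\in(1,2)$ and $1/\alpha_1+1/\alpha_2>5/3$.
Here $B$ and $\Gamma$ are Euler's beta and gamma functions.
The aim of this paper is a simpler proof of \eqref{eq:main}.

\subsection{Asymptotic results}

The following theorem is proved in Section~\ref{proof}.

\begin{theorem}\label{main1}
	Formula \eqref{eq:main} holds if $\alpha_1,\alpha_2\in(1,3/2)$ and $1/\alpha_1+1/\alpha_2>3/2$.
\end{theorem}

This contains Yoshida's theorem, whose hypotheses force $1/\alpha_i>5/3-1=2/3$ for $i=1,2$.
For equal exponents, it enlarges the range $(1,6/5)$ of \cite[Corollary~1.2]{Y1}.

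\begin{corollary}
	If $\alpha\in(1,4/3)$, then
	\[
	\cR_{\alpha,\alpha}(N)\sim\frac{\Gamma(1+1/\alpha)^2}{\Gamma(2/\alpha)}N^{2/\alpha-1}\quad(N\to\infty).
	\]
\end{corollary}

The Appendix, which is not needed for Theorem~\ref{main1}, removes the condition $\alpha_i<3/2$.

\begin{theorem}\label{main2}
	Formula \eqref{eq:main} holds if $\alpha_1,\alpha_2\in(1,2)$ and $1/\alpha_1+1/\alpha_2>3/2$.
\end{theorem}

In this range, \cite[Theorems~1.4 and 1.5]{Y1} give an upper bound of the right order and, under further conditions, a lower bound.

\subsection{Related work}

The proof of \eqref{eq:main} in \cite{Y1} sums over the value $\lfloor n_1^{\alpha_1}\rfloor$.
It uses Koksma's inequality, an exponent pair, and the first, second, and third derivative tests.
The density of solutions is unbounded at both ends of the summation, and much of that proof, including three lemmas on auxiliary exponents, is spent on these ends.

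Two observations shorten the argument.
First, by symmetry we need only count solutions with $n_1^{\alpha_1}\le N/2$.
In the variable $n_1$ their density is bounded, so no end estimate is required.
Second, the points where the second derivative of the phase nearly vanishes form disjoint sets for different frequencies.
Their total size is small enough for the trivial bound, so no third derivative test is required.

Several ingredients are borrowed.
Summation over $n_1$, and the phase \eqref{eq:phase} to which it leads, come from Deshouillers' lower bound \cite{Des}, as presented in \cite[Appendix]{Y1}.
That appendix also subdivides the sum according to the size of the second derivative.
Weyl's criterion, combined with inner and outer approximating regions, was applied to differences of Piatetski-Shapiro numbers in \cite{Y2}.

\section{Preliminary lemmas}

We write $e(x)=e^{2\pi ix}$ and $\{x\}=x-\lfloor x\rfloor$, and $|\cI|$ stands for the length of an interval $\cI$.
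The only exponential sum estimate we need is the classical second derivative test.
We include its usual proof, which follows Kusmin and Landau.

\begin{lemma}[van der Corput; cf.\ {\cite[Chapter~1, Theorem~2.7]{KN}}]\label{vdC}
	Let $a\le b$ be integers, and let $f$ be a real $C^2$ function with $|f''|\ge\lambda>0$ on $[a,b]$.
	Then, with an absolute constant,
	\[
	\sum_{a\le m\le b}e(f(m))\ll(|f'(b)-f'(a)|+1)(\lambda^{-1/2}+1).
	\]
\end{lemma}
\begin{proof}
	We may assume $f''\ge\lambda$ and drop the term $m=b$.
	The numbers $\theta_m=f(m+1)-f(m)$ lie in $[f'(a),f'(b)]$ and increase by at least $\lambda$ at each step.
	It suffices to show that the $m$ with a given value of $\lfloor\theta_m\rfloor$ contribute $O(\lambda^{-1/2}+1)$.
	For at most $2(\lambda^{-1/2}+1)$ of them, $\theta_m$ is within $\lambda^{1/2}$ of an integer.
	The other $m$ are consecutive and satisfy
	\[
	e(f(m))=\tfrac12(1+i\cot\pi\theta_m)\bigl(e(f(m))-e(f(m+1))\bigr).
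	\]
	For these $m$ the cotangent is monotone and $O(\lambda^{-1/2})$, so partial summation finishes the proof.
\end{proof}

For $\alpha,\beta\in(1,2)$ and $0<t<1$, put $\psi(t)=(1-t^\alpha)^{1/\beta}$.

\begin{lemma}\label{lemG}
	We have $\psi''(t)=-\alpha(\alpha-1)t^{\alpha-2}G(t)$, where $G(t)>1/2$ and $G'(t)\gg_{\alpha,\beta}t$ on $(0,1)$.
	In particular, $G$ is increasing.
\end{lemma}
\begin{proof}
	The binomial series gives $\psi(t)=1-\sum_{j\ge1}b_jt^{j\alpha}$ with $b_1=1/\beta$ and all $b_j>0$.
	Hence
	\[
	G(t)=\sum_{j\ge1}\frac{j(j\alpha-1)}{\alpha-1}\,b_jt^{(j-1)\alpha}.
	\]
	The first term is $1/\beta>1/2$, and the second shows that $G'(t)\gg_{\alpha,\beta}t^{\alpha-1}\ge t$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof}

Fix $\alpha\in(1,2)$ and $\beta\in(1,3/2)$ with $1/\alpha+1/\beta>3/2$, and fix $\tau\in(0,1)$.
Set
\[
X=N^{1/\alpha},\qquad Y=N^{1/\beta},\qquad Q=N/Y.
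\]
The expected order of the count is $X/Q=N^{1/\alpha+1/\beta-1}$.
The conditions $1/\alpha+1/\beta>3/2$ and $\beta<3/2$ say, respectively, that
\begin{equation}\label{eq:hyp}
	QN^{1/2}=o(X)\quad\text{and}\quad Q=o(Y^{1/2})\qquad(N\to\infty).
\end{equation}

\begin{lemma}\label{lemS}
	Fix $h\in\mathbb{Z}$ and an interval $\cI\subset(0,\tau]$.
	For $k\in\mathbb{Z}$, let $K_k=1+|k|/Q$,
	\begin{equation}\label{eq:phase}
		f_k(x)=hx^\alpha+kY\psi(x/X),\quad\text{and}\quad S(h,k)=\sum_{m/X\in\cI}e(f_k(m)).
	\end{equation}
	Then
	\[
	\sum_{k:\,(h,k)\ne(0,0)}K_k^{-3}\abs{S(h,k)}=o(X)\quad(N\to\infty).
	\]
\end{lemma}
\begin{proof}
	Let $\epsilon\in(0,1/2)$, and take $N$ so large that $\epsilon^2Y\ge1$.
	Implicit constants may depend on $\alpha,\beta,\tau,h$, but not on $N,k,\epsilon$.
	We always assume $(h,k)\ne(0,0)$.
	With $t=x/X$, Lemma~\ref{lemG} gives
	\begin{equation}\label{eq:f''}
		f_k''(x)=\alpha(\alpha-1)YX^{-2}t^{\alpha-2}D_k(t),\quad\text{where}\quad D_k(t)=hQ-kG(t).
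	\end{equation}
	The function $D_k$ is monotone, and $G\asymp1$ on $\cI$.
	Let $E_k$ be the set of integers $m$ with $m/X\in\cI$ and $|D_k(m/X)|<\epsilon^2$.
	\par
	\textbf{Step~1.}
	We bound the total size of the sets $E_k$.
	If $h=0$, they are empty because $G>1/2$.
	If $h\ne0$, then $E_k$ is empty unless $|k|\asymp Q$.
	The sets are pairwise disjoint, since $|D_k-D_l|\ge G>2\epsilon^2$ for $k\ne l$.
	So together they contain at most $\epsilon X$ integers $m\le\epsilon X$.
	For $t\ge\epsilon$ and $|k|\asymp Q$ we have $|D_k'(t)|\gg\epsilon Q$, so each $E_k$ contains $O(\epsilon X/Q+1)$ integers $m>\epsilon X$.
	Therefore
	\begin{equation}\label{eq:E}
		\sum_k\#E_k\ll\epsilon X+Q.
	\end{equation}
	\par
	\textbf{Step~2.}
	We group the $m\notin E_k$ according to the condition $L\le|D_k(m/X)|<2L$, where $L=2^j\epsilon^2$ and $j\ge0$.
	Each group consists of at most two runs $a\le m\le b$ of consecutive integers.
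	On such a run, \eqref{eq:f''} gives
	\[
	|f_k''|\gg\frac{LY}{X^2}\quad\text{and}\quad
	|f_k'(b)-f_k'(a)|\ll\frac{LY}{X}\int_0^1t^{\alpha-2}\,dt\ll\frac{LY}{X}.
	\]
	By Lemma~\ref{vdC} and $LY\ge1$, the group contributes
	\begin{equation}\label{eq:L}
		\ll(LY)^{1/2}+LY/X+X(LY)^{-1/2}
	\end{equation}
	to $S(h,k)$.
	Only $L\ll Q+|k|$ can occur, that is, $LY\ll K_kN$.
	Summing the three geometric progressions and using $X\ge N^{1/2}$, we get
	\begin{equation}\label{eq:S}
		S(h,k)\ll\#E_k+K_kN^{1/2}+\epsilon^{-1}XY^{-1/2}.
	\end{equation}
	\par
	\textbf{Step~3.}
	Since $\sum_kK_k^{-2}\ll Q$, it follows from \eqref{eq:E} and \eqref{eq:S} that the sum in the lemma is
	\[
	\ll\epsilon X+QN^{1/2}+\epsilon^{-1}XQY^{-1/2}.
	\]
	By \eqref{eq:hyp} this is $\epsilon X+o(X)$, and $\epsilon$ is arbitrary.
\end{proof}

To integers $m$ and $n$ with $1\le m\le\tau X$ we attach the point
\[
P(m,n)=\bigl(m/X,\ \{m^\alpha\},\ Q(n-Y\psi(m/X))\bigr).
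\]
Its last coordinate is the rescaled height of $(m,n)$ above the curve $x^\alpha+y^\beta=N$.
The next lemma says that these points are equidistributed.

\begin{lemma}\label{lemP}
	For every bounded Jordan measurable set $\Omega\subset(0,\tau]\times[0,1)\times\mathbb{R}$,
	\[
	\lim_{N\to\infty}\frac{Q}{X}\,\#\{(m,n):P(m,n)\in\Omega\}=\operatorname{vol}(\Omega).
	\]
\end{lemma}
\begin{proof}
	Approximating $\Omega$ from inside and outside by finite disjoint unions of boxes, we may assume that $\Omega=\cI\times\cJ\times\cW$ is a product of intervals.
	The assertion is then
	\begin{equation}\label{eq:test}
		\frac{Q}{X}\sum_{m/X\in\cI}p(\{m^\alpha\})\sum_{n\in\mathbb{Z}}g\bigl(Q(n-Y\psi(m/X))\bigr)
		\longrightarrow|\cI|\int_0^1p\int_{\mathbb{R}}g
	\end{equation}
	for $p=1_{\cJ}$ and $g=1_{\cW}$.
	\par
	First let $p(u)=e(hu)$, and let $g$ be smooth and compactly supported.
	Put $\hat g(\xi)=\int_{\mathbb{R}}g(w)e(\xi w)\,dw$, so that $\hat g(\xi)\ll_g(1+|\xi|)^{-3}$.
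	By the Fourier expansion
	\[
	Q\sum_{n\in\mathbb{Z}}g(Q(n-y))=\sum_{k\in\mathbb{Z}}\hat g(k/Q)e(ky),
	\]
	the left-hand side of \eqref{eq:test} equals $X^{-1}\sum_k\hat g(k/Q)S(h,k)$.
	The terms with $(h,k)\ne(0,0)$ contribute $o(1)$ by Lemma~\ref{lemS}, while $S(0,0)=|\cI|X+O(1)$.
	Thus \eqref{eq:test} holds for this $p$, and hence for all trigonometric polynomials $p$.
	\par
	For $g\ge0$, the left-hand side of \eqref{eq:test} is monotone in $p$.
	Since $1_{\cJ}$ lies between real trigonometric polynomials with arbitrarily close integrals, we obtain \eqref{eq:test} for $p=1_{\cJ}$ and smooth $g\ge0$.
	Enclosing $1_{\cW}$ between two such functions $g$ in the same way completes the proof.
\end{proof}

Let $R(N;\tau)$ count the pairs $(m,n)\in\mathbb{N}^2$ with $\lfloor m^\alpha\rfloor+\lfloor n^\beta\rfloor=N$ and $m\le\tau X$.

\begin{lemma}\label{lemR}
	We have
	\[
	\lim_{N\to\infty}\frac{R(N;\tau)}{N^{1/\alpha+1/\beta-1}}
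	=\frac{1}{\alpha\beta}\int_0^{\tau^\alpha}x^{1/\alpha-1}(1-x)^{1/\beta-1}\,dx.
	\]
\end{lemma}
\begin{proof}
	Write $P(m,n)=(t,u,w)$.
	The pair $(m,n)$ is counted exactly when
	\[
	(N-m^\alpha+u)^{1/\beta}\le n<(N-m^\alpha+u+1)^{1/\beta}.
	\]
	Since $m^\alpha=Nt^\alpha$ and $QY=N$, this is equivalent to
	\begin{equation}\label{eq:window}
		\sigma_N(t,u)\le w<\sigma_N(t,u+1),
	\end{equation}
	where
	\[
	\sigma_N(t,s)=N\bigl((1-t^\alpha+s/N)^{1/\beta}-(1-t^\alpha)^{1/\beta}\bigr).
	\]
	Put $\rho(t)=\beta^{-1}(1-t^\alpha)^{1/\beta-1}$, which exceeds $1/2$.
	By the mean value theorem, $\sigma_N(t,s)\to s\rho(t)$ uniformly for $0<t\le\tau$ and $0\le s\le2$.
	So, for fixed $\delta\in(0,1/4)$ and large $N$, the region \eqref{eq:window} lies between the two sets
	\[
	\Omega_\pm=\{(t,u,w)\in(0,\tau]\times[0,1)\times\mathbb{R}:u\rho(t)\mp\delta\le w<(u+1)\rho(t)\pm\delta\}.
	\]
	Their volumes are $\int_0^\tau\rho(t)\,dt\pm2\delta\tau$.
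	Applying Lemma~\ref{lemP} to both and letting $\delta\to0$, we find that $(Q/X)R(N;\tau)\to\int_0^\tau\rho(t)\,dt$.
	Now substitute $x=t^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main1}$]
	Every solution satisfies $N\le n_1^{\alpha_1}+n_2^{\alpha_2}<N+2$.
	Hence exactly one of the inequalities $n_1^{\alpha_1}\le N/2$ and $n_2^{\alpha_2}\le N/2$ holds, unless $N/2\le n_1^{\alpha_1}<N/2+2$.
	There are at most two such exceptional solutions, because $n_1$ determines $n_2$.
	Apply Lemma~\ref{lemR} with $\tau^\alpha=1/2$, once for $(\alpha,\beta)=(\alpha_1,\alpha_2)$ and once for $(\alpha,\beta)=(\alpha_2,\alpha_1)$.
	After replacing $x$ by $1-x$ in the second integral, we obtain
	\[
	\lim_{N\to\infty}\frac{\cR_{\alpha_1,\alpha_2}(N)}{N^{1/\alpha_1+1/\alpha_2-1}}
	=\frac{1}{\alpha_1\alpha_2}\biggl(\int_0^{1/2}+\int_{1/2}^1\biggr)x^{1/\alpha_1-1}(1-x)^{1/\alpha_2-1}\,dx,
	\]
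	which is \eqref{eq:main}.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{main2}}

We keep the notation of Section~\ref{proof}, but allow any $\beta\in(1,2)$.

\begin{lemma}\label{lemU}
	If $\alpha,\beta\in(1,2)$, $1/\alpha+1/\beta>3/2$, and $\tau^\alpha\le1/2$, then
	\[
	\limsup_{N\to\infty}\frac{R(N;\tau)}{N^{1/\alpha+1/\beta-1}}\le4\tau.
	\]
\end{lemma}
\begin{proof}
	The condition $\beta<3/2$ was used only to control the last term of \eqref{eq:S}.
	When $h=0$, we have $|D_k|>|k|/2$, so only $L>|k|/4$ occurs in \eqref{eq:L}.
	That term can then be replaced by $X(|k|Y)^{-1/2}$, and
	\[
	\sum_{k\ne0}K_k^{-3}X(|k|Y)^{-1/2}\ll X(Q/Y)^{1/2}=XN^{1/2-1/\beta}=o(X).
	\]
	Thus Lemma~\ref{lemS} remains true for $h=0$.
	Taking $p=1$ in the proof of Lemma~\ref{lemP}, we see that its conclusion holds for the box $(0,\tau]\times[0,1)\times[0,4]$, of volume $4\tau$.
	This box contains the region \eqref{eq:window}, because $0\le\sigma_N(t,s)\le s\rho(t)\le4$ for $0\le s\le2$ and $t^\alpha\le1/2$.
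\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main2}$]
	We may assume $\alpha_2\le\alpha_1$, and then $\alpha_2<4/3$.
	Let $\delta\in(0,1/4)$.
	By Lemma~\ref{lemR} with $(\alpha,\beta)=(\alpha_1,\alpha_2)$, the number of solutions with $n_1^{\alpha_1}\le(1-\delta)N$, divided by $N^{1/\alpha_1+1/\alpha_2-1}$, tends to
	\[
	\frac{1}{\alpha_1\alpha_2}\int_0^{1-\delta}x^{1/\alpha_1-1}(1-x)^{1/\alpha_2-1}\,dx.
	\]
	For large $N$, every other solution has $n_2^{\alpha_2}<\delta N+2\le2\delta N$.
	By Lemma~\ref{lemU} with $(\alpha,\beta)=(\alpha_2,\alpha_1)$, these solutions add at most $4(2\delta)^{1/\alpha_2}+o(1)$ to the normalized count.
	Letting $\delta\to0$ gives \eqref{eq:main}.
\end{proof}

\end{document}
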